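\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vf}{\mathbf f}
\newcommand{\vh}{\mathbf h}
\newcommand{\vc}{\mathbf c}
\newcommand{\vp}{\boldsymbol\varphi}
\newcommand{\vx}{\boldsymbol\xi}
\newcommand{\Om}{\Omega}
\newcommand{\Ome}{\Omega_\varepsilon}
\newcommand{\bS}{\mathbb S}
\newcommand{\bG}{\mathbb G}
\newcommand{\bD}{\mathbb D}
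\newcommand{\la}{\lambda}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{Homogenization of the stationary Navier--Stokes--Fourier system\\ for all subcritical sizes of holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider steady flows of a compressible heat conducting fluid in a three-dimensional domain with $O(\e^{-3})$ holes of size $a_\e$. We prove that the Navier--Stokes--Fourier system, including the entropy inequality, is preserved in the limit whenever $a_\e=o(\e^3)$, and that this condition is sharp. The adiabatic exponent $\gamma$ and the growth exponent $m$ of the heat conductivity need only satisfy $m>1$ and $\gamma>\max\{\frac53,\frac{2m+2}{m+2}\}$.
\end{abstract}

\section{Introduction}

The effect of many small obstacles on a viscous flow depends on their size relative to their mutual distance. For incompressible fluids in three dimensions, with holes of size $\e^\alpha$ at distance $\e$, Allaire \cite{All} showed that the threshold is $\alpha=3$. Larger holes lead to Darcy's law, holes of critical size lead to Brinkman's law, and smaller holes leave the equations unchanged. The same threshold appears for the Laplace equation, see Cioranescu and Murat \cite{CM}.

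For compressible fluids, the case $\alpha=1$ was treated by Masmoudi \cite{Mas} and, with heat conduction, by Feireisl, Novotn\'y and Takahashi \cite{FNT}. Tiny holes in steady barotropic flows with pressure $\vr^\gamma$ were studied by Feireisl and Lu \cite{FL} and by Diening, Feireisl and Lu \cite{DFL}. The latter paper covers $\gamma>2$, with a lower bound on $\alpha$ that tends to infinity as $\gamma\to2$. For unsteady flows see Lu and Schwarzacher \cite{LS} and Oschmann and Pokorn\'y \cite{OP}, where the optimality of the restrictions on $\gamma$ is also discussed.

The work closest to ours is that of Lu and Pokorn\'y \cite{LP}. They consider the steady Navier--Stokes--Fourier system with viscosity of order $1+\vt$ and heat conductivity of order $1+\vt^m$. They prove that the balances of mass, momentum and energy are preserved in the limit if
\begin{equation}\label{LPcond}
\gamma>2,\qquad m>2,\qquad \alpha>\max\Big\{3,\ \frac{2\gamma-3}{\gamma-2},\ \frac{3m-2}{m-2}\Big\}.
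\end{equation}
The entropy inequality, left open in \cite{LP}, was treated by Pokorn\'y and Sk\v r\'\i\v sovsk\'y \cite{PS} in their study of the unsteady problem, which in this respect also improves the steady result. Oschmann \cite{Osch} extended \cite{LP} to random perforations, under conditions which include \eqref{LPcond}. To our knowledge, \eqref{LPcond} has not been relaxed. It excludes a neighbourhood of $\alpha=3$ for every $m$.

In this paper we replace \eqref{LPcond} by
\[
\gamma>\max\Big\{\frac53,\ \frac{2m+2}{m+2}\Big\},\qquad m>1,\qquad \alpha>3,
\]
and we show that the last condition cannot be weakened. For instance, for $m=3$, condition \eqref{LPcond} requires $\gamma>2$ and at least $\alpha>7$, while we need only $\gamma>\frac53$ and $\alpha>3$.

The proof has two new ingredients. The first is a weighted estimate which expresses that a rapidly sheared fluid becomes hot, and hence more viscous. We obtain it by testing the entropy inequality with a function of both temperature and velocity. It raises the integrability of the velocity above the Sobolev exponent $6$ and puts the whole stress in $L^t$ with $t>\frac32$. This allows $\gamma\le2$ and $m\le2$. Testing with functions of the temperature alone is a classical device, see Feireisl \cite{Fei}. The second ingredient is a hole-by-hole estimate of the forces exerted on the obstacles, which uses the no-slip condition. It replaces the uniform bounds for the Bogovskii operator on the perforated domain and makes the condition on $\alpha$ independent of $\gamma$ and $m$.

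Our local correction of test functions follows the restriction operators of \cite{All,DFL} and the divergence-preserving test functions of Bravin \cite{Bra}. The compactness of the density is proved by the effective viscous flux method of Lions \cite{Lio} and Feireisl \cite{Fei}.

Throughout, $C$ and $c$ are positive constants independent of $\e$, of the hole and of the solution. We write $\|\cdot\|_j$ for the norm of $L^j(\Ome)$ and $j'=j/(j-1)$.

\section{Problem formulation, main results}

\subsection{Perforated domain}

Let $\Om\subset\R^3$ be a bounded $C^2$ domain, let $0<\e\le1$ and $a=a_\e>0$. We set
\[
\Ome=\Om\setminus\bigcup_{n=1}^{N(\e)}\overline{T_n},\qquad T_n=x_n+aT_n^0,
\]
where the dependence of $x_n$ and $T_n^0$ on $\e$ is not displayed. For fixed $\delta_0,\delta_1>0$ we assume that
\[
T_n\subset B_{\delta_0a}(x_n),\qquad B_n:=B_{2\delta_0a}(x_n)\subset \widehat B_n:=B_{\delta_1\e}(x_n)\subset\Om,
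\]
and that the balls $\widehat B_n$ are pairwise disjoint. Thus $N(\e)\le C\e^{-3}$; the case $N(\e)=0$ is allowed. The $T_n^0$ are uniformly $C^2$ domains, and the sets $A_n:=B_n\setminus\overline{T_n}$ are connected. For $a=\e^\alpha$ this is the setting of \cite{LP}. Uniformity is used as follows: $|T_n^0|\ge c$, $|\partial T_n^0|\le C$, and the constants in the extension, trace and Bogovskii estimates on the rescaled sets $A_n$ are bounded.

We recall the facts that we need. By \cite[Lemma 4.1]{LP}, which goes back to \cite{CS,CD} and is invariant under scaling of the holes, there is an extension operator $E_\e:W^{1,2}(\Ome)\to W^{1,2}(\Om)$ with $\|\nabla E_\e v\|_{L^2(\Om)}\le C\|\nabla v\|_2$. Let $\bar v$ be the mean of $E_\e v$ over $\Om$. The Poincar\'e and trace inequalities in $\Om$ give, for each fixed $0<j\le2$,
\begin{equation}\label{poinc}
\|E_\e v-\bar v\|_{W^{1,2}(\Om)}\le C\|\nabla v\|_2,\qquad
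|\bar v|\le C\|\nabla v\|_2+C\Big(\int_{\partial\Om}|v|^j\Big)^{1/j}.
\end{equation}
For $v\in W^{1,2}(\Om)$ we have
\begin{align}
\|v\|_{L^6(B_n)}&\le C\|\nabla v\|_{L^2(B_n)}\qquad\text{if }v=0\text{ on }T_n,\label{noslip}\\
\int_{\partial T_n}v^2&\le Ca\big(\|\nabla v\|^2_{L^2(B_n)}+\|v\|^2_{L^6(B_n)}\big),\label{trace}\\
\sum_n\|v\|_{L^6(B_n)}^2&\le C\Big(\|\nabla v\|_{L^2(\Om)}^2+\frac a{\e^3}\|v\|_{L^2(\Om)}^2\Big).\label{hardy}
\end{align}
The first two follow by scaling. For the third, subtract the mean of $v$ over $\widehat B_n$ and use the Sobolev--Poincar\'e inequality on $\widehat B_n$.

Finally, let $D$ be a bounded Lipschitz domain and $1<j<\infty$. For $g\in L^j(D)$ with zero mean, the Bogovskii operator gives $\mathcal B_Dg\in W_0^{1,j}(D)$ with $\Div\mathcal B_Dg=g$ and $\|\nabla \mathcal B_Dg\|_{L^j}\le C(D,j)\|g\|_{L^j}$. The constant is invariant under dilations. Dually, if $P\in L^1(D)$ has mean $\bar P$, then
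\begin{equation}\label{necas}
\|P-\bar P\|_{L^j(D)}\le C(D,j)\|\nabla P\|_{W^{-1,j}(D)}
\end{equation}
whenever the right-hand side is finite. See \cite[Chapter III]{Gal}.

\subsection{The model}

The density $\vr\ge0$, the velocity $\vu$ and the temperature $\vt>0$ satisfy in $\Ome$
\begin{gather*}
\Div(\vr\vu)=0,\qquad \Div(\vr\vu\otimes\vu)+\nabla p-\Div\bS=\vr\vf,\\
\Div\big(\vr(e+\tfrac12|\vu|^2)\vu+p\vu-\bS\vu+\mathbf q\big)=\vr\vf\cdot\vu .
\end{gather*}
On $\partial\Ome$ we require $\vu=0$ and $\mathbf q\cdot\mathbf n=L(\vt-\vt_0)$, and we prescribe $\int_{\Ome}\vr=M_\e$. The pressure, internal energy and entropy are related by the Gibbs equation and read
\[
p=\vr^\gamma+\vr\vt,\qquad e=c_v\vt+\frac{\vr^{\gamma-1}}{\gamma-1},\qquad s=c_v\log\vt-\log\vr,
\]
with $c_v>0$. Let $\bD\vu=\frac12(\nabla\vu+\nabla^T\vu)-\frac13\Div\vu\,\mathbb I$. Then
\[
\bS=2\mu(\vt)\bD\vu+\nu(\vt)\Div\vu\,\mathbb I,\qquad \mathbf q=-\kappa(\vt)\nabla\vt,
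\]
where $\mu,\nu,\kappa$ are continuous, $\mu$ is Lipschitz, and, with positive constants,
\[
\underline\mu(1+\vt)\le\mu\le\overline\mu(1+\vt),\qquad 0\le\nu\le\overline\mu(1+\vt),\qquad
\underline\kappa(1+\vt^m)\le\kappa\le\overline\kappa(1+\vt^m).
\]
We shall use the abbreviations
\[
y=\vt^{m/2},\qquad \ell=\log\vt,\qquad \bG=\vr\vu\otimes\vu-\bS,\qquad
\sigma=\frac{\bS:\nabla\vu}{\vt}+\kappa|\nabla\ell|^2 .
\]
Inside the holes we put $\vr=0$, $\vu=0$ and $\vt=1$. Then $p$, $\bS$ and $\bG$ vanish there. Derivatives of $\vt$, $y$ and $\ell$ are always taken in $\Ome$. Outside $\Om$ we put $\vr=0$ and $\vu=0$.

\subsection{Weak formulation in perforated domains}

We use the notion of solution of \cite{NP,LP}.

\begin{Definition}\label{def}
A triple $(\vr,\vu,\vt)$ is a renormalized weak entropy solution in $\Ome$ if $0\le\vr\in L^\gamma(\Ome)$, $\int_{\Ome}\vr=M_\e$, $\vu\in W_0^{1,2}(\Ome;\R^3)$, $\vt>0$ a.e., $y,\ell\in W^{1,2}(\Ome)$, and the following relations hold with all integrals finite. For $\psi\in C_c^1(\R^3)$ and $\phi\in C^1([0,\infty))$ with $\phi'$ compactly supported,
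\begin{equation}\label{wcont}
\int_{\R^3}\vr\vu\cdot\nabla\psi=0,\qquad
\int_{\R^3}\Big(\phi(\vr)\vu\cdot\nabla\psi+\big(\phi(\vr)-\vr\phi'(\vr)\big)\psi\Div\vu\Big)=0.
\end{equation}
For $\vp\in C_c^1(\Ome;\R^3)$,
\begin{equation}\label{wmom}
\int_{\Ome}\big(\bG:\nabla\vp+p\Div\vp+\vr\vf\cdot\vp\big)=0.
\end{equation}
For $\psi\in C^1(\overline{\Ome})$,
\begin{equation}\label{wen}
-\int_{\Ome}\big(\vr(e+\tfrac12|\vu|^2)\vu+p\vu-\bS\vu+\mathbf q\big)\cdot\nabla\psi+L\int_{\partial\Ome}(\vt-\vt_0)\psi=\int_{\Ome}\vr\vf\cdot\vu\,\psi,
\end{equation}
and, if $\psi\ge0$,
\begin{equation}\label{went}
\int_{\Ome}\sigma\psi+L\int_{\partial\Ome}\frac{\vt_0}{\vt}\psi\le L\int_{\partial\Ome}\psi+\int_{\Ome}\big(\kappa\nabla\ell-\vr s\vu\big)\cdot\nabla\psi .
\end{equation}
Solutions in $\Om$ are defined in the same way.
\end{Definition}

Such solutions exist for $\gamma>\frac53$, $m>1$ and the data considered below, see \cite{NP} and \cite[Theorem 2.1]{LP}. We also recall a consequence of the DiPerna--Lions theory (\cite{DL}, \cite[Lemma 3.3]{NS}). If $\vr\in L^r$ with $r>2$ and $\vu\in W_0^{1,2}$, the first identity in \eqref{wcont} implies the second, also for $\phi(\vr)=\vr\log\vr$. In particular,
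\begin{equation}\label{rlogr}
\int_{\R^3}\vr\log\vr\,\vu\cdot\nabla\psi=\int_{\R^3}\vr\psi\Div\vu,\qquad \int_{\R^3}\vr\Div\vu=0 .
\end{equation}

\subsection{Main results}

Our assumption on the exponents is
\begin{equation}\label{cond}
m>1,\qquad \gamma>\max\Big\{\frac53,\ \frac{2m+2}{m+2}\Big\}.
\end{equation}
Let $\la_*=\min\{1,2/m\}$. For $0\le\la\le\la_*$ define
\begin{equation}\label{exps}
q(\la)=6+3\la,\qquad \beta(\la)=\frac{4/m-\la}{2+\la},\qquad
t_c(\la)=\frac{(\gamma-1)q(\la)}{2\gamma},\qquad t_v(\la)=\frac6{3+\beta(\la)} .
\end{equation}
The exponents $t_c$ and $t_v$ will measure the integrability of the convective and the viscous stress. Both increase strictly with $\la$, and
\begin{equation}\label{thresh}
t_c(\la)>\tfrac32\iff\la>\tfrac{2-\gamma}{\gamma-1},\qquad t_v(\la)>\tfrac32\iff\la>\tfrac2m-1 .
\end{equation}
Hence \eqref{cond} gives $t_*:=\min\{t_c(\la_*),t_v(\la_*)\}>\frac32$.

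\begin{Theorem}\label{main}
Assume \eqref{cond}. Let $\vf\in L^\infty(\Om;\R^3)$, $L>0$ and $0<M_0\le M_\e\le M_1$. Let $\vt_0\ge T_0>0$ satisfy $\sup_\e\|\vt_0\|_{L^{q_0}(\partial\Ome)}<\infty$ for some $q_0>1$. Let $(\vr_\e,\vu_\e,\vt_\e)$ be arbitrary renormalized weak entropy solutions in $\Ome$.

{\rm(i)} If $\sup_\e a_\e/\e^3<\infty$, then for all $1\le t<t_*$ and $1\le q<q(\la_*)$
\begin{equation}\label{bounds}
\|\vr_\e\|_{\gamma t}+\|\vu_\e\|_{W_0^{1,2}\cap L^q(\Ome)}+\|\vt_\e^{m/2}\|_{W^{1,2}\cap L^q(\Ome)}+\|\log\vt_\e\|_{W^{1,2}(\Ome)}\le C .
\end{equation}
The constant depends on $\vf$ only through an upper bound for $\|\vf\|_{L^\infty}$.

{\rm(ii)} If $a_\e/\e^3\to0$, then every sequence $\e\to0$ has a subsequence along which
\begin{equation}\label{conv}
\vr_\e\to\vr\ \text{ in }L^\gamma(\Om),\qquad \vu_\e\wto\vu\ \text{ in }W_0^{1,2}(\Om;\R^3),\qquad \vt_\e\to\vt\ \text{ in }L^{3m}(\Om),
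\end{equation}
and $(\vr,\vu,\vt)$ is a renormalized weak entropy solution in $\Om$ with total mass $\lim M_\e$.
\end{Theorem}

In particular, (ii) holds for $a_\e=\e^\alpha$ with any $\alpha>3$. The density exponent in \cite{LP} is $\gamma\min\{t_c(0),t_v(0)\}<\gamma t_*$, so \eqref{bounds} also improves the bounds obtained there.

The condition on the size of the holes is optimal.

\begin{Theorem}\label{sharp}
Assume \eqref{cond}. Let $\vt_0>0$ and $M_\e=M>0$ be constants, and suppose that $\vf_0\in L^\infty(\Om;\R^3)$ is not a gradient. Let the holes be the balls $B_{a_\e}(x)$ with $x\in\e\mathbb Z^3$ and $B_{\e/2}(x)\subset\Om$, where $\Lambda\e^3\le a_\e\le\e/8$ for some $\Lambda>0$. Then there is $\tau_0>0$ with the following property. If $\vf=\tau\vf_0$ with $0<\tau<\tau_0$, no sequence of renormalized weak entropy solutions in $\Ome$, $\e\to0$, converges in the sense of \eqref{conv} to a renormalized weak entropy solution in $\Om$.
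\end{Theorem}

\begin{Remark}
For $1<m\le4$, condition \eqref{cond} is exactly the range $\gamma>\frac53$ of the existence result quoted above. For every $m>1$ it includes all $\gamma\ge2$. The part of that range which we cannot treat is $m>4$, $\frac53<\gamma\le\frac{2m+2}{m+2}$. There $t_*\le\frac32$, and a stress which is only in $L^t$, $t<\frac32$, can transmit a nonzero force to a point. We do not know whether this actually happens. Nor do we identify the limit system for holes of critical size.
\end{Remark}

\section{Uniform bounds for the velocity and the temperature}\label{s:bounds}

In this section and the next we work under the hypotheses of Theorem \ref{main}(i) and omit the index $\e$ on the solution. Integrals without a specified domain are taken over $\Ome$.

\subsection{Basic estimates}

Note that $|\partial\Ome|\le C(1+a^2\e^{-3})\le C$ and that $2\int|\bD\vu|^2\ge\int|\nabla\vu|^2$. Taking $\psi=1$ in \eqref{went}, we obtain
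\begin{equation}\label{basic}
\int\sigma+\|\nabla\vu\|_2+\|\vu\|_6+\|\nabla y\|_2+\|\nabla\ell\|_2+\int_{\partial\Ome}\frac1\vt\le C .
\end{equation}
Taking $\psi=1$ in \eqref{wen} and interpolating with the total mass, we get
\begin{equation}\label{H}
H:=1+\int_{\partial\Ome}\vt\le C(1+\|\vr\|_{6/5})\le C(1+\|\vr\|_2)^{1/3}.
\end{equation}
By \eqref{poinc} with $j=2/m$, there is a number $Y_0$ such that
\begin{equation}\label{Y0}
H^{m/2}\le Y_0\le CH^{m/2},\qquad \|(2y-Y_0)^+\|_6\le C,\qquad\text{and hence}\quad \|\vt\|_{3m}\le CH .
\end{equation}

For $0\le\la<\la_*$ we write $b=m\la/2<1$, $\beta=\beta(\la)>0$, and
\[
X_\la=\int(1+y+|\vu|)^\la\big(|\nabla\vu|^2+|\nabla y|^2\big),\qquad Z_\la=(1+y)^{1+\la/2}.
\]
Suppose that $X_\la<\infty$. By truncation, $|\vu|^{1+\la/2}\in W_0^{1,2}(\Ome)$ and $Z_\la\in W^{1,2}(\Ome)$. The Sobolev inequality and \eqref{poinc} with $j=2/(m+b)$ give
\begin{equation}\label{uZ}
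\|\vu\|_{q(\la)}^{2+\la}\le CX_\la,\qquad \|E_\e Z_\la\|_{W^{1,2}(\Om)}\le C\big(X_\la^{1/2}+H^{(m+b)/2}\big).
\end{equation}
Since $|\bS|\le C(1+y)^{2/m}|\nabla\vu|$, we also have
\begin{equation}\label{S}
|\bS|\le CZ_\la^\beta\,(1+y)^{\la/2}|\nabla\vu|,\qquad \|\bS\|_{t_v(\la)}\le CX_\la^{1/2}\|Z_\la\|_6^\beta .
\end{equation}

The next lemma concerns a fixed $\e$ and makes no claim of uniformity.

\begin{Lemma}\label{qual}
If $X_\la<\infty$, then $p\in L^t(\Ome)$, and hence $\vr\in L^{\gamma t}(\Ome)$, for all $1\le t<\min\{t_c(\la),t_v(\la)\}$.
\end{Lemma}

\begin{proof}
We know that $p\in L^1$. Suppose that $p\in L^{t_i}$ with $t_i\ge1$, and define $t_{i+1}>1$ by
\[
\frac1{t_{i+1}}=\max\Big\{\frac1{t_v(\la)},\ \frac1{\gamma t_i}+\frac2{q(\la)}\Big\}.
\]
By \eqref{uZ} and \eqref{S}, $\bG$ and $\vr\vf$ belong to $L^{t_{i+1}}$. By \eqref{wmom} and \eqref{necas}, so does $p$. The recursion is a contraction in the variable $1/t_i$, and $t_i\to\min\{t_c(\la),t_v(\la)\}$.
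\end{proof}

We have $X_0<\infty$, $\gamma t_c(0)=3(\gamma-1)>2$ and $\gamma t_v(0)=\frac{6m\gamma}{3m+2}>2$. Therefore $\vr\in L^r(\Ome)$ for some $r>2$, and \eqref{rlogr} holds.

\subsection{Nonlinear test functions in the entropy inequality}

The flux in \eqref{went} need not be square integrable, so test functions from $W^{1,2}$ require a justification.

\begin{Lemma}\label{approx}
Let $D\subset\R^3$ be a bounded Lipschitz domain and $0\le V\in W^{1,2}(D)$. Let $\psi\in W^{1,2}(D)\cap L^\infty(D)$ vanish a.e.\ on $\{V>K\}$ for some $K>0$. Then there are uniformly bounded $\psi_\eta\in C_c^\infty(\R^3)$, nonnegative if $\psi\ge0$, such that $\psi_\eta\wto\psi$ in $W^{1,2}(D)$ as $\eta\to0$ and
\[
\int_D\vh\cdot\nabla\psi_\eta\to\int_D\vh\cdot\nabla\psi
\qquad\text{whenever }|\vh|\le gV^2\text{ with }g\in L^2(D).
\]
\end{Lemma}

\begin{proof}
Extend $V$ and $\psi$ to compactly supported functions in $W^{1,2}(\R^3)$, preserving nonnegativity and the boundedness of $\psi$. Extend $\vh$ and $g$ by zero. Take an even $0\le\zeta\in C_c^\infty(B_1(0))$ with $\int_{\R^3}\zeta^4=1$, and let $\omega_\eta=\eta^{-3}\zeta^4(\cdot/\eta)$. Put $N_\eta=(\omega_\eta*V^4)^{1/4}$.

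Fix $x$ with $N_\eta(x)>0$. Let $v(z)=V(x-\eta z)$ and $\bar v=(\omega_\eta*V)(x)\le N_\eta(x)$. Since $\nabla\omega_\eta$ has integral zero, H\"older's inequality gives
\[
N_\eta^3|\nabla N_\eta|(x)\le\frac C\eta\int_{B_1(0)}\zeta^3(v^3+\bar v^3)|v-\bar v|\le\frac C\eta N_\eta^3(x)\|v-\bar v\|_{L^4(B_1(0))} .
\]
By the Sobolev--Poincar\'e inequality, $|\nabla N_\eta(x)|^2\le C\eta^{-3}\int_{B_\eta(x)}|\nabla V|^2$. Thus $1_{\{N_\eta>0\}}\nabla N_\eta$ is bounded in $L^2(\R^3)$.

Let $\chi\in C_c^\infty(\R)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-1,K+1]$. Set $\psi_\eta=\omega_\eta*(\psi\chi(N_\eta))$. These functions are bounded in $W^{1,2}\cap L^\infty$. They converge in $L^2$ to $\psi\chi(V)$, which equals $\psi$ in $D$. With $\vh_\eta=\omega_\eta*\vh$ we have
\[
\int_D\vh\cdot\nabla\psi_\eta=\int_{\R^3}\chi(N_\eta)\vh_\eta\cdot\nabla\psi+\int_{\R^3}\psi\chi'(N_\eta)\vh_\eta\cdot\nabla N_\eta .
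\]
Now $|\vh_\eta|\le(\omega_\eta*g^2)^{1/2}N_\eta^2$, and $(\omega_\eta*g^2)^{1/2}$ converges in $L^2$. Moreover, $N_\eta\to V$ and $\vh_\eta\to\vh$ a.e. By dominated convergence,
\[
\chi(N_\eta)\vh_\eta\to\chi(V)\vh,\qquad \psi\chi'(N_\eta)\vh_\eta\to\psi\chi'(V)\vh=0\qquad\text{in }L^2(\R^3).
\]
Since $\nabla\psi=0$ a.e.\ in $D\cap\{V>K\}$, the claim follows.
\end{proof}

From now on let $V=1+|\vu|+y+|\ell|$. We call $\psi\in W^{1,2}(\Ome)\cap L^\infty(\Ome)$ admissible if it vanishes on $\{V>K\}$ for some $K$.

\begin{Corollary}\label{renorm}
Every admissible $\psi$ satisfies $\int\vr\vu\cdot\nabla\psi=0$. If in addition $\psi\ge0$, then
\begin{equation}\label{ent2}
\int\sigma\psi\le L\int_{\partial\Ome}\psi+\int\kappa\nabla\ell\cdot\nabla\psi+\int\vr\psi\Div\vu+c_v\int\vr\psi\,\vu\cdot\nabla\ell .
\end{equation}
\end{Corollary}

\begin{proof}
We have $|\kappa\nabla\ell|\le C\sigma^{1/2}V$ and $\vr|\vu|(1+|\ell|+|\log\vr|)\le\vr(1+|\log\vr|)V^2$, and $\vr\log\vr\in L^2$. Lemma \ref{approx} therefore extends the first identities in \eqref{wcont} and \eqref{rlogr}, as well as \eqref{went}, to admissible functions. Here we drop the nonnegative boundary term on the left of \eqref{went} and use the compactness of the trace operator for the other one. The function $\ell\psi$ is admissible too, so $-\int\vr\ell\vu\cdot\nabla\psi=\int\vr\psi\vu\cdot\nabla\ell$. Inserting $s=c_v\ell-\log\vr$ gives \eqref{ent2}.
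\end{proof}

\subsection{The weighted estimate}

For parameters $1\le Y<k$ and $0<\delta\le1$ we introduce
\[
w=\min\big\{k,\max\{Y,y,\delta|\vu|\}\big\},\qquad w_0=\min\big\{k,\max\{Y,\delta|\vu|\}\big\}\le w,
\]
and the sets
\[
D_y=\{Y<y<k,\ y\ge\delta|\vu|\},\qquad D_u=\{Y<\delta|\vu|<k,\ \delta|\vu|>y\}.
\]
Then $w=y$ on $D_y$, $w=w_0=\delta|\vu|$ on $D_u$, and $\nabla w=0$ a.e.\ elsewhere. Since the bulk viscosity may vanish, we need a weighted Korn inequality.

\begin{Lemma}\label{korn}
For $0<\la\le1$ we have, with an absolute constant $C$,
\[
\int w^\la|\nabla\vu|^2\le C\int w^\la\big(|\bD\vu|^2+\delta^{-2}|\nabla y|^2\big),\qquad
\int w_0^\la|\nabla\vu|^2\le C\int w_0^\la|\bD\vu|^2 .
\]
\end{Lemma}

\begin{proof}
Write $A=(\partial_ju_i)_{ij}$. The field $\vv=w^\la\vu$ belongs to $W^{1,2}$, and $\nabla\vv=PA+F$ with
\[
P=w^\la\Big(\mathbb I+\la1_{D_u}\frac{\vu\otimes\vu}{|\vu|^2}\Big),\qquad F=\la1_{D_y}w^{\la-1}\vu\otimes\nabla y .
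\]
The matrix $P$ is symmetric with eigenvalues in $[w^\la,2w^\la]$, and $|F|\le\delta^{-1}w^\la|\nabla y|$. Since $\vu\in W_0^{1,2}$, we have $\int(\Div\vv\Div\vu-\partial_jv_i\,\partial_iu_j)=0$. Hence
\[
\int\mathcal Q(A)\le C\delta^{-1}\int w^\la|\nabla y||\nabla\vu|,\qquad\text{where }\ \mathcal Q(A):=\tr(PA)\tr A-\tr(PA^2).
\]
Decompose $A=A_0+\bD\vu$, where $A_0=d\,\mathbb I+W$ and $W$ is skew-symmetric. Then
\[
\mathcal Q(A_0)=2d^2\tr P+\tr(PW^TW)\ge w^\la|A_0|^2 .
\]
It follows that $\mathcal Q(A)\ge w^\la(\frac12|A|^2-C|\bD\vu|^2)$, and Young's inequality gives the first estimate. The second is the same computation with $y$ replaced by $0$.
\end{proof}

\begin{Proposition}\label{weighted}
Let $0<\la<\la_*$. Suppose that $\vr\in L^r(\Ome)$ with $r>2$, and let $\la<j<6-\frac{12}r$. Then
\[
X_\la\le C\big(H^{m\la/2}+(1+\|\vr\|_r)^{2\la/j}\big).
\]
\end{Proposition}

\begin{proof}
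Set $Y=Y_0+(1+\|\vr\|_r)^{2/j}$ and $h=\min\{1,\vt^b\}$, and define
\[
\Psi=h\,(w^\la-Y^\la),\qquad J=\int hw^\la\sigma<\infty .
\]
The parameter $\delta$ is fixed in Step 3. Since $b<1<m$, we have $h\sigma\ge c(|\bD\vu|^2+|\nabla y|^2)$. Lemma \ref{korn} thus gives
\begin{equation}\label{JK}
\int_{D_u}w^\la|\nabla\vu|^2\le CJ,\qquad \int w^\la\big(|\nabla\vu|^2+|\nabla y|^2\big)\le C\delta^{-2}J,
\end{equation}
with $C$ independent of $\delta$, $Y$ and $k$.

Let $\chi_K=\chi(V/K)$, where $\chi\in C_c^\infty(\R)$, $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. Then $V|\nabla\chi_K|\le C|\nabla V|1_{\{V>K\}}\to0$ in $L^2$ as $K\to\infty$. We take $\psi=\Psi\chi_K$ in \eqref{ent2} and let $K\to\infty$ with $k$ fixed. By \eqref{basic}, the limit of the left-hand side is at least $J-CY^\la$. On $\partial\Ome$ we have $\vu=0$ and so $\Psi\le\vt^b$. The boundary term is therefore at most $CH^b\le CY^\la$.

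\emph{Step 1: the diffusion term.} The part containing $\nabla\chi_K$ tends to zero, because $|\kappa\nabla\ell|\le C\sigma^{1/2}V$. Next,
\[
\nabla\Psi=\big(b\Psi1_{\{\ell<0\}}+bhw^\la1_{D_y}\big)\nabla\ell+\la hw^\la1_{D_u}\frac{\nabla|\vu|}{|\vu|} .
\]
The sets $\{\ell<0\}$ and $D_y$ are disjoint. On $D_u$ we have $\kappa^{1/2}\le C(1+y)\le C\delta|\vu|$. Therefore
\[
\kappa\nabla\ell\cdot\nabla\Psi\le bhw^\la\sigma+C\delta\,w^\la(h\sigma)^{1/2}|\nabla\vu|1_{D_u}.
\]
By \eqref{JK}, the diffusion term is at most $(b+C\delta)J+o(1)$.

\emph{Step 2: the terms containing the density.} We can write $\Psi=F(\ell,w_0)$, where
\[
F(z,\omega)=\min\{1,e^{bz}\}\Big(\min\big\{k,\max\{\omega,e^{mz/2}\}\big\}^\la-Y^\la\Big),\qquad z\in\R,\quad Y\le\omega\le k .
\]
The primitive $G(z,\omega)=\int_{-\infty}^zF(z',\omega)\,dz'$ is of class $C^1$, and
\[
0\le G\le C_k(1+z^+),\qquad
0\le\partial_\omega G\le\la\omega^{\la-1}\int_{-\infty}^{\frac2m\log\omega}\min\{1,e^{bz'}\}\,dz'\le C\omega^{\la-1}(1+\log\omega).
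\]
Testing the continuity equation with the admissible function $G(\ell,w_0)\chi_K$ gives
\[
\int\vr\Psi\chi_K\,\vu\cdot\nabla\ell=-\int\vr\chi_K\,\partial_\omega G\,\vu\cdot\nabla w_0-\int\vr G\,\vu\cdot\nabla\chi_K .
\]
The last integral tends to zero. Indeed, $\vr(1+\ell^+)\in L^2$, since $r>2$ and $\ell^+$ has all powers integrable. Moreover, $|\vu||\nabla w_0|\le w_0|\nabla\vu|1_{\{w>Y\}}$ and $\Psi\le w^\la1_{\{w>Y\}}$. By \eqref{JK}, the last two terms of \eqref{ent2} are therefore at most
\[
C\int_{\{w>Y\}}\vr w^\la(1+\log w)|\nabla\vu|+o(1)\le C\delta^{-1}J^{1/2}I^{1/2}+o(1),
\]
where $I=\int_{\{w>Y\}}\vr^2w^\la(1+\log w)^2$.

On $\{w>Y\}$ we have $w\le U:=|\vu|+(2y-Y_0)^+$, and $\|U\|_6\le C$ by \eqref{basic} and \eqref{Y0}. Let $j_r=6-12/r$. As $\la<j<j_r$, on this set
\[
w^\la(1+\log w)^2\le CU^{\la+j_r-j}\le CY^{\la-j}U^{j_r}.
\]
Since $2/r+j_r/6=1$, H\"older's inequality and the choice of $Y$ give $I\le CY^{\la-j}\|\vr\|_r^2\le CY^\la$.

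\emph{Step 3: conclusion.} We have shown that
\[
J\le CY^\la+(b+C\delta)J+C\delta^{-1}J^{1/2}Y^{\la/2}.
\]
Since $b<1$, we can fix $\delta$ with $b+C\delta<1$. Then $J\le CY^\la$, uniformly in $k$. Letting $k\to\infty$ in \eqref{JK} gives $X_\la\le CY^\la$, which is the assertion.
\end{proof}

\begin{Corollary}\label{finite}
For fixed $\e$ we have $X_\la<\infty$ for all $\la<\la_*$, and $p\in L^t(\Ome)$ for all $1\le t<t_*$.
\end{Corollary}

\begin{proof}
Suppose that $X_\la<\infty$. As $\gamma>\frac53$ and $\beta(\la)<\frac{4-\la}{2+\la}$, we have
\[
\gamma t_c(\la)>2+\la\ge\frac{5(2+\la)}{5+\la},\qquad \gamma t_v(\la)>\frac{5(2+\la)}{5+\la}.
\]
By Lemma \ref{qual}, $\vr\in L^r$ for some $r>\frac{5(2+\la)}{5+\la}$, and then
\[
6-\frac{12}r>\frac{18\la}{5(2+\la)}\ge\frac65\la .
\]
Proposition \ref{weighted} gives $X_{\la'}<\infty$ for all $\la'<\min\{\la_*,6-12/r\}$. Starting from $\la=0$, the first step yields a positive exponent. Each further step multiplies it by at least $\frac65$, until all $\la<\la_*$ are covered. The statement on $p$ follows from Lemma \ref{qual}.
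\end{proof}

\section{Extension of the momentum equation and the pressure estimate}

We consider exponents
\begin{equation}\label{adm}
0<\la_1\le\la_2<\la_*,\qquad \tfrac32<t<\min\{t_c(\la_1),t_v(\la_2)\}.
\end{equation}
Then $\beta:=\beta(\la_2)\in(0,1)$ and $2<t'<3$. With $Z=Z_{\la_2}$ we put
\[
Q=\|\vr\|_{\gamma t}X_{\la_1}^{2/(2+\la_1)}+X_{\la_2}^{1/2}\|E_\e Z\|_{W^{1,2}(\Om)}^\beta,\qquad
\theta_\e=\Big(\frac a\e\Big)^{2-3/t}+\Big(\frac a{\e^3}\Big)^{(1-\beta)/2}.
\]
By Corollary \ref{finite}, $Q$ is finite. The numbers $\theta_\e$ are bounded, and they tend to zero if $a/\e^3\to0$. For a vector field $\vp$ on $\Om$, let $\vc_n$ be its mean over $\widehat B_n$. The next lemma controls the total force on the holes.

\begin{Lemma}\label{forces}
Under \eqref{adm} we have $\|\vr|\vu|^2\|_t+\|\bS\|_t\le CQ$, and for all $\vp\in W_0^{1,t'}(\Om;\R^3)$
\[
\sum_n\frac{|\vc_n|}a\int_{A_n}|\bG|\le C\theta_\e Q\|\nabla\vp\|_{L^{t'}(\Om)} .
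\]
\end{Lemma}

\begin{proof}
Let $q=q(\la_1)$ and define $r$ by $\frac1r+\frac2q=\frac1t$. Then $r<\gamma t$, because $t<t_c(\la_1)$. The first assertion follows from \eqref{uZ} and \eqref{S}.

Normalize $\|\nabla\vp\|_{L^{t'}(\Om)}=1$. Then $\|\vp\|_{L^{t^\sharp}(\Om)}\le C$, where $\frac1{t^\sharp}=\frac23-\frac1t<\frac{1-\beta}6$. Consequently
\begin{equation}\label{cn}
|\vc_n|\le C\e^{3/t-2},\qquad \sum_n\e^3|\vc_n|^{2/(1-\beta)}\le C .
\end{equation}

For the convective part, H\"older's inequality gives
\[
\frac1a\int_{A_n}\vr|\vu|^2\le Ca^{2-3/t}\|\vr\|_{L^r(A_n)}\|\vu\|_{L^q(A_n)}^2 .
\]
The function $|\vu|^{1+\la_1/2}$ vanishes on $T_n$, so \eqref{noslip} yields $\sum_n\|\vu\|_{L^q(A_n)}^{2+\la_1}\le CX_{\la_1}$. Since $\la_2<2/m$, we have $\beta>\frac{\la_2}{2+\la_2}\ge\frac{\la_1}{2+\la_1}$. Together with $\frac1t>\frac12+\frac\beta6$ and $\la_1<1$, this gives
\[
\frac1r+\frac2{2+\la_1}=\frac1t+\frac4{3(2+\la_1)}>\frac12+\frac{8+\la_1}{6(2+\la_1)}>1 .
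\]
We may therefore use H\"older's inequality for sums, and by \eqref{cn}
\[
\sum_n\frac{|\vc_n|}a\int_{A_n}\vr|\vu|^2\le C\Big(\frac a\e\Big)^{2-3/t}\|\vr\|_rX_{\la_1}^{2/(2+\la_1)} .
\]

For the viscous part, let $X_{\la_2,n}$ be the contribution of $A_n$ to $X_{\la_2}$. By \eqref{S},
\[
\frac1a\int_{A_n}|\bS|\le Ca^{(1-\beta)/2}X_{\la_2,n}^{1/2}\|Z\|_{L^6(A_n)}^\beta .
\]
H\"older's inequality with exponents $2$, $\frac2\beta$, $\frac2{1-\beta}$ gives
\[
\sum_n\frac{|\vc_n|}a\int_{A_n}|\bS|\le CX_{\la_2}^{1/2}\Big(\sum_n\|Z\|_{L^6(A_n)}^2\Big)^{\beta/2}\Big(\sum_na|\vc_n|^{2/(1-\beta)}\Big)^{(1-\beta)/2}.
\]
By \eqref{hardy} and \eqref{cn}, this is at most $C(a/\e^3)^{(1-\beta)/2}Q$.
\end{proof}

We now write the momentum equation in the whole of $\Om$, with the remainder
\[
\langle\mathbf r_\e,\vp\rangle:=\int_\Om\big(\bG:\nabla\vp+p\Div\vp+\vr\vf\cdot\vp\big).
\]

\begin{Lemma}\label{remainder}
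Assume \eqref{adm}, let $\frac32<j\le t$, and put $A=\bigcup_nA_n$. For $\vp\in W_0^{1,j'}(\Om;\R^3)$,
\[
|\langle\mathbf r_\e,\vp\rangle|\le C\big(\|\bG\|_{L^j(A)}+\|\vr\|_{L^j(A)}+\|p\|_{L^j(A)}+\theta_\e Q\big)\|\nabla\vp\|_{L^{j'}(\Om)} .
\]
If $\Div\vp=0$ in the holes, the term $\|p\|_{L^j(A)}$ can be omitted.
\end{Lemma}

\begin{proof}
Take $\chi_n\in C_c^\infty(B_n)$ equal to $1$ on $B_{\delta_0a}(x_n)$, with $|\nabla^i\chi_n|\le Ca^{-i}$ for $i=0,1,2$. Let $d_n=|A_n|^{-1}\int_{T_n}\Div\vp$, and define
\[
\vv_n=\chi_n(\vp-\vc_n)-\mathcal B_{A_n}\big[\Div(\chi_n(\vp-\vc_n))+d_n\big],\qquad
\vw_n=\tfrac12\curl\big(\chi_n\,\vc_n\times(x-x_n)\big).
\]
The argument of $\mathcal B_{A_n}$ has zero mean over $A_n$, and its image is extended by zero. Both fields vanish outside $B_n$. We have $\vv_n+\vw_n=\vp$ in $T_n$, and $\Div(\vv_n+\vw_n)=-d_n$ in $A_n$. Also $|\vw_n|+a|\nabla\vw_n|\le C|\vc_n|$.

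Since $j'<3$, the H\"older and Sobolev--Poincar\'e inequalities give
\[
a^{-1}\|\vp-\vc_n\|_{L^{j'}(B_n)}\le C\|\vp-\vc_n\|_{L^{3j'/(3-j')}(\widehat B_n)}\le C\|\nabla\vp\|_{L^{j'}(\widehat B_n)} .
\]
Hence
\[
\|\vv_n\|_{W^{1,j'}(B_n)}\le C\|\nabla\vp\|_{L^{j'}(\widehat B_n)},\qquad \|\vw_n\|_{L^{j'}(B_n)}\le C\|\vp\|_{L^{j'}(\widehat B_n)} .
\]
The field $\vp-\sum_n(\vv_n+\vw_n)$ lies in $W_0^{1,j'}(\Ome)$. As $\bG,p\in L^j$, it can be used in \eqref{wmom}, and we obtain
\[
\langle\mathbf r_\e,\vp\rangle=\sum_n\int_{A_n}\big(\bG:\nabla\vv_n+\vr\vf\cdot(\vv_n+\vw_n)-d_np\big)+\sum_n\int_{A_n}\bG:\nabla\vw_n .
\]
The first sum is estimated by H\"older's inequality and the bounds above, using $|d_n||A_n|^{1/j'}\le C\|\nabla\vp\|_{L^{j'}(T_n)}$. The second is estimated by Lemma \ref{forces}, since $j'\ge t'$. If $\Div\vp=0$ in the holes, then all $d_n$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
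Assume \eqref{adm} and put $R=1+\|\vr\|_{\gamma t}$. Let $g=p^{t-1}-|\Ome|^{-1}\int p^{t-1}$ in $\Ome$ and $g=0$ in the holes. Then $\|g\|_{t'}\le C\|p\|_t^{t-1}$. We apply Lemma \ref{remainder} with $j=t$ to $\vp=\mathcal B_\Om g$, whose divergence vanishes in the holes. This gives
\[
\|p\|_t^t\le C\big(Q+R+\|p\|_1\big)\|p\|_t^{t-1}.
\]
The norm $\|p\|_t$ is finite by Corollary \ref{finite}. As $\gamma t>\frac52$, \eqref{H} gives $H\le CR^{1/3}$. By interpolation with the total mass and by \eqref{Y0},
\[
\|p\|_1\le\|\vr\|_\gamma^\gamma+\|\vr\|_{3/2}\|\vt\|_3\le C\big(R^{\gamma_0}+R^{4/3}\big)
\]
for some $\gamma_0<\gamma$. Therefore
\begin{equation}\label{closing}
R^\gamma\le C(1+\|p\|_t)\le C\big(Q+R^{\gamma_0}+R^{4/3}\big).
\end{equation}

By \eqref{cond}, $\frac{2-\gamma}{\gamma-1}<\min\{\frac12,\la_*\}$ and $\frac2m-1<\la_*$. In view of \eqref{thresh}, we can thus satisfy \eqref{adm} with $\la_1<\frac12$. Since $6-12/(\gamma t)>\frac65$, Proposition \ref{weighted} applies with $r=\gamma t$ and $j=\frac65$, and yields
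\begin{equation}\label{Xla}
X_\la\le C\big(R^{1/3}+R^{5\la/3}\big)\qquad\text{for every }0<\la<\la_* .
\end{equation}
As $\frac{2\la_1}{2+\la_1}<\frac25$, we get $X_{\la_1}^{2/(2+\la_1)}\le CR^{2/3}$. Also $X_{\la_2}\le CR^{5/3}$. With $b=m\la_2/2$ we have $\beta(m+b)/2=1-b/2$, so \eqref{uZ} gives
\[
X_{\la_2}^{1/2}\|E_\e Z\|^\beta_{W^{1,2}(\Om)}\le C\big(X_{\la_2}^{(1+\beta)/2}+X_{\la_2}^{1/2}H\big)\le CR^{5/3}.
\]
Hence $Q\le CR^{5/3}$. Since $\gamma>\frac53$, \eqref{closing} implies $R\le C$.

It follows that $H$ and all $X_\la$ with $\la<\la_*$ are bounded. The bounds for $\vu$, $y$ and $\ell$ in \eqref{bounds} follow from \eqref{basic}, \eqref{uZ} and \eqref{poinc}; for $\ell$ we use $|\ell|\le\vt+1/\vt$ on $\partial\Om$.

Finally, let $t\in(\frac32,t_*)$ be arbitrary. Then \eqref{adm} holds with $\la_1=\la_2$ close to $\la_*$. Now $Q\le CR$, and \eqref{closing} again gives $R\le C$. We record that this proof also gives
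\begin{equation}\label{stress}
Q+\|p\|_t+\|\vr|\vu|^2\|_t+\|\bS\|_t\le C. \qedhere
\end{equation}
\end{proof}

\section{Limit passage}

We now prove Theorem \ref{main}(ii). We assume $a/\e^3\to0$, fix exponents as in \eqref{adm}, and pass to subsequences without further mention. By part (i) and \eqref{poinc},
\begin{gather*}
\vr_\e\wto\vr\ \text{ in }L^{\gamma t}(\Om),\qquad \vu_\e\wto\vu\ \text{ in }W_0^{1,2}(\Om),\qquad \vu_\e\to\vu\ \text{ in }L^6(\Om)\text{ and a.e.},\\
E_\e y_\e\wto y,\quad E_\e\ell_\e\wto\ell\quad\text{ in }W^{1,2}(\Om)\text{ and a.e.},\qquad 1_{\Ome}\to1\ \text{ a.e.}
\end{gather*}
Hence $y=e^{m\ell/2}$. The function $\vt:=e^\ell$ is positive a.e., and $\vt_\e\to\vt$ a.e.\ and in $L^{3m}(\Om)$. The strong convergences in $L^6$ and $L^{3m}$ hold because \eqref{bounds} is valid for some $q>6$.

We shall repeatedly use the following consequence of Egorov's theorem, where $j>1$:
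\begin{equation}\label{egorov}
F_\e\wto F\text{ in }L^2,\quad c_\e\to c\text{ a.e.},\quad \sup_\e\|c_\e F_\e\|_{L^j}<\infty\quad\Longrightarrow\quad c_\e F_\e\wto cF\text{ in }L^j .
\end{equation}

\subsection{Limit passage in the continuity and the momentum equation}

The first identity in \eqref{wcont} passes to the limit, and $\int_\Om\vr=\lim M_\e$. Since $\gamma t>\frac52$, the limit also satisfies the renormalized equation and \eqref{rlogr}.

Fix $j\in(\frac32,t)$. We have $|A|\le C(a/\e)^3\to0$ and $\theta_\e\to0$. Lemma \ref{remainder}, \eqref{stress} and H\"older's inequality give
\begin{equation}\label{rzero}
\mathbf r_\e\to0\quad\text{strongly in }W^{-1,j}(\Om).
\end{equation}
By \eqref{egorov} and \eqref{stress}, $\bS_\e\wto\bS(\vt,\nabla\vu)$ and $\vr_\e\vu_\e\otimes\vu_\e\wto\vr\vu\otimes\vu$ in $L^t(\Om)$. Thus \eqref{wmom} holds in $\Om$, with $p$ replaced by the weak limit of $p_\e$. To identify this limit we show that $\vr_\e\to\vr$ a.e.

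\subsection{Strong convergence of the density}

Let $(\pi_x)_{x\in\Om}$ be the Young measure generated by $\vr_\e$. For $k\in\mathbb N$ let $\mathcal T_k(z)=\min\{z,k\}$, and let $\overline{\mathcal T_k}$ be the weak limit of $\mathcal T_k(\vr_\e)$. Put
\[
g_\e=1_\Om\big(\mathcal T_k(\vr_\e)-\overline{\mathcal T_k}\big),\qquad \vx_\e=\nabla\Delta^{-1}g_\e,
\]
where $\Delta^{-1}$ is the Newtonian potential. Since $g_\e\to0$ weakly-$*$ in $L^\infty$, the fields $\vx_\e$ are bounded in $W^{1,r}(\Om)$ for all $r<\infty$ and tend to zero uniformly. Also, $\nabla\vx_\e$ is symmetric with trace $g_\e$. Applying \eqref{rzero} to $\zeta\vx_\e$ with $\zeta\in C_c^\infty(\Om)$, we find
\begin{equation}\label{flux}
\int_\Om\zeta\big(p_\e g_\e+\vr_\e\vu_\e\otimes\vu_\e:\nabla\vx_\e-\bS_\e:\nabla\vx_\e\big)\to0 .
\end{equation}
Consider the two quantities
\begin{align*}
(\vr_\e\vu_\e\cdot\nabla)\vx_\e&=\Div(\vx_\e\otimes\vr_\e\vu_\e),\\
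\Upsilon_\e:=\nabla\vu_\e:\nabla\vx_\e-g_\e\Div\vu_\e&=\Div\big((\vx_\e\cdot\nabla)\vu_\e-\vx_\e\Div\vu_\e\big).
\end{align*}
The left-hand sides are bounded in $L^{3/2}$, and the right-hand sides tend to zero in distributions. So both tend to zero weakly in $L^{3/2}$. As $\vu_\e$ converges strongly in $L^3$, the convective term in \eqref{flux} tends to zero. With $\tilde\mu=\frac43\mu+\nu$ we have
\[
\bS_\e:\nabla\vx_\e=2\mu(\vt_\e)\Upsilon_\e+\tilde\mu(\vt_\e)\,g_\e\Div\vu_\e,
\]
and $\mu(\vt_\e)$, $\tilde\mu(\vt_\e)$ converge strongly in $L^3$.

Let $D_k$ be the weak $L^2$ limit of $g_\e\Div\vu_\e$. The weak limit of $p_\e g_\e$ is
\[
\Gamma_k(x)=\frac12\iint\big(p(z,\vt(x))-p(z',\vt(x))\big)\big(\mathcal T_k(z)-\mathcal T_k(z')\big)\,d\pi_x(z)\,d\pi_x(z').
\]
Thus \eqref{flux} says that $\Gamma_k=\tilde\mu(\vt)D_k$ a.e. By \eqref{rlogr}, $\int_\Om\vr_\e\Div\vu_\e=\int_\Om\vr\Div\vu=0$. The bound in $L^{5/2}$ gives $\|\vr_\e-\mathcal T_k(\vr_\e)\|_{L^2(\Om)}\le Ck^{-1/4}$, and hence $\|\vr-\overline{\mathcal T_k}\|_{L^2(\Om)}\le Ck^{-1/4}$. Therefore
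\[
\int_\Om\frac{\Gamma_k}{\tilde\mu(\vt)}=\lim_{\e\to0}\int_\Om\big(\mathcal T_k(\vr_\e)-\vr_\e\big)\Div\vu_\e-\int_\Om\big(\overline{\mathcal T_k}-\vr\big)\Div\vu\le Ck^{-1/4}.
\]
The functions $\Gamma_k$ are nonnegative and nondecreasing in $k$, so they all vanish. Since $p(\cdot,\vt)$ is strictly increasing, $\pi_x$ is a Dirac mass for a.e.\ $x$. We conclude that $\vr_\e\to\vr$ a.e.\ and in $L^\gamma(\Om)$. In particular, \eqref{wmom} holds for the limit.

\subsection{Limit passage in the energy balance and the entropy inequality}

Let $\psi\in C^1(\overline\Om)$. We first show that the boundary $\Sigma_\e=\bigcup_n\partial T_n$ of the holes does not contribute. We have $|\Sigma_\e|\le Ca^2\e^{-3}\to0$, hence $\int_{\Sigma_\e}\vt_0\to0$. By \eqref{trace} and \eqref{hardy} applied to $E_\e y_\e$,
\[
\int_{\Sigma_\e}\vt_\e\le|\Sigma_\e|+\int_{\Sigma_\e}y_\e^2\le|\Sigma_\e|+Ca\to0 .
\]
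On $\partial\Om$, the traces of $y_\e$ and $\ell_\e$ converge in $L^2$. Hence $\vt_\e\to\vt$ in $L^1(\partial\Om)$ and a.e.\ on $\partial\Om$.

The fluxes $\vr_\e e_\e\vu_\e$, $p_\e\vu_\e$, $\vr_\e|\vu_\e|^2\vu_\e$ and $\vr_\e s_\e\vu_\e$ converge a.e. They are bounded in $L^{6/5}$, since $\vr_\e e_\e\le Cp_\e$, $t>\frac32$, $\gamma t>\frac52$, and $\vu_\e$, $\ell_\e$ are bounded in $L^6$. Thus they converge in $L^1$. The product $\bS_\e\vu_\e$ converges weakly in $L^1$. Next,
\[
|\kappa(\vt_\e)\nabla\ell_\e|\le C(1+y_\e)\sigma_\e^{1/2},\qquad |\mathbf q_\e|\le C\vt_\e(1+y_\e)\sigma_\e^{1/2}.
\]
As $\frac1{3m}+\frac16+\frac12<1$, both are bounded in $L^j(\Ome)$ for some $j>1$. By \eqref{egorov} with $F_\e=\nabla E_\e\ell_\e$, their extensions by zero converge weakly to $\kappa(\vt)\nabla\ell$ and $-\kappa(\vt)\vt\nabla\ell=\mathbf q$. This proves \eqref{wen} in $\Om$, and the convergence of the right-hand side of \eqref{went}.

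Finally, $\sigma_\e$ is the sum of the squared norms of
\[
\Big(\frac{2\mu(\vt_\e)}{\vt_\e}\Big)^{1/2}\bD\vu_\e,\qquad \Big(\frac{\nu(\vt_\e)}{\vt_\e}\Big)^{1/2}\Div\vu_\e,\qquad 1_{\Ome}\kappa(\vt_\e)^{1/2}\nabla\ell_\e .
\]
By \eqref{basic} and \eqref{egorov}, these converge weakly in $L^2(\Om)$ to the corresponding expressions for the limit. So $\int_\Om\sigma\psi\le\liminf\int_{\Ome}\sigma_\e\psi$ for $\psi\ge0$. In the boundary term on the left of \eqref{went} we drop the integral over $\Sigma_\e$ and use Fatou's lemma on $\partial\Om$. Thus \eqref{went} holds in $\Om$, and Theorem \ref{main} is proved. \qed

\section{Holes of critical or larger size}

In this section we prove Theorem \ref{sharp}. Since $\vt_0$ is constant, we can add \eqref{wen} and $\vt_0$ times \eqref{went}, both with $\psi=1$. For any solution in $D=\Ome$ or $D=\Om$ this gives
\begin{equation}\label{ballistic}
\vt_0\int_D\sigma+L\int_{\partial D}\frac{(\vt-\vt_0)^2}\vt\le\tau\int_D\vr\vf_0\cdot\vu .
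\end{equation}

\emph{Step 1: the holes create additional dissipation.} Suppose that, for some $\tau$, a sequence of solutions converges as in \eqref{conv} to a solution $(\vr,\vu,\vt)$ in $\Om$. Let $\vp\in C_c^\infty(\Om;\R^3)$. We apply \eqref{hardy} to $\vu_\e-\vp$, with $B_n$ replaced by $B_{\Lambda\e^3}(x_n)$, on which $\vu_\e=0$. The left-hand side is then, up to $o(1)$, a multiple of a Riemann sum for $\int_\Om|\vp|^2$. We obtain
\[
c\Lambda\|\vp\|_{L^2(\Om)}^2\le\liminf_{\e\to0}\|\nabla(\vu_\e-\vp)\|_{L^2(\Om)}^2+\Lambda\|\vu-\vp\|_{L^2(\Om)}^2 .
\]
Letting $\vp\to\vu$ in $W_0^{1,2}$, we find $\liminf\|\nabla(\vu_\e-\vu)\|_{L^2(\Om)}^2\ge c\Lambda\|\vu\|_{L^2(\Om)}^2$. Consequently
\[
\liminf_{\e\to0}\,2\int_\Om|\bD\vu_\e|^2=2\int_\Om|\bD\vu|^2+\liminf_{\e\to0}\,2\int_\Om|\bD(\vu_\e-\vu)|^2\ge2\int_\Om|\bD\vu|^2+c\Lambda\int_\Om|\vu|^2 .
\]
Now write
\[
\frac{\bS:\nabla\vu}\vt=2\underline\mu|\bD\vu|^2+2\Big(\frac\mu\vt-\underline\mu\Big)|\bD\vu|^2+\frac\nu\vt(\Div\vu)^2 .
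\]
The last two terms are nonnegative, and their integrals are lower semicontinuous along our sequence by \eqref{egorov}. Passing to the limit in \eqref{ballistic}, we get
\begin{equation}\label{extra}
\int_\Om\frac{\vt_0}\vt\,\bS:\nabla\vu+c\Lambda\int_\Om|\vu|^2\le\tau\int_\Om\vr\vf_0\cdot\vu,
\end{equation}
with $c>0$ independent of $\tau$.

\emph{Step 2: small forces.} If the theorem is false, there are $\tau\to0$ and solutions $(\vr^\tau,\vu^\tau,\vt^\tau)$ in $\Om$, of mass $M$, which satisfy \eqref{extra}. By Theorem \ref{main}(i) without holes, \eqref{bounds} and \eqref{stress} hold uniformly in $\tau$.

By \eqref{ballistic}, the fields $\vv^\tau=\vu^\tau/\tau$ are bounded in $W_0^{1,2}(\Om)$, and the left-hand side of \eqref{ballistic} is $O(\tau^2)$. Since $|\log(\vt/\vt_0)|^2\le(\vt-\vt_0)^2/(\vt\vt_0)$, it follows that $\log\vt^\tau\to\log\vt_0$ in $W^{1,2}(\Om)$. Along a subsequence, $\vt^\tau\to\vt_0$ a.e.\ and in $L^3$, and $\vv^\tau\wto\vv$ in $W_0^{1,2}$.

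Moreover, $\bG^\tau\to0$ and $\tau\vr^\tau\vf_0\to0$ in $L^{6/5}$. By \eqref{necas}, a subsequence of $p^\tau$ converges a.e.\ to a constant. So does $\vr^\tau$, and thus $\vr^\tau\to\bar\vr=M/|\Om|$ in $L^2$.

Divide the continuity and momentum equations by $\tau$ and let $\tau\to0$. We obtain $\Div\vv=0$ and
\begin{equation}\label{stokes}
\int_\Om\bS(\vt_0,\nabla\vv):\nabla\vp=\bar\vr\int_\Om\vf_0\cdot\vp
\end{equation}
for all solenoidal $\vp\in C_c^\infty(\Om;\R^3)$. By density we may take $\vp=\vv$. On the other hand, dividing \eqref{extra} by $\tau^2$ and using lower semicontinuity once more, we have
\[
\int_\Om\bS(\vt_0,\nabla\vv):\nabla\vv+c\Lambda\int_\Om|\vv|^2\le\bar\vr\int_\Om\vf_0\cdot\vv .
\]
Hence $\vv=0$. By \eqref{stokes}, $\vf_0$ is orthogonal to all solenoidal test fields and is therefore a gradient. This contradiction proves Theorem \ref{sharp}. \qed

\end{document}
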